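\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Uniqueness of Single Peak Solutions for Coupled Gross--Pitaevskii Equations with Convex and Ring-shaped Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive single peak solutions of two singularly perturbed Gross--Pitaevskii equations whose potentials are convex near a common minimum point. No expansion of the potentials is assumed, so they may be nonsmooth, anisotropic or infinitely flat. In dimensions one and two we prove that the single peak solution is always unique. In dimension three this holds on one interval of coupling constants. Outside the closure of that interval we show that it can fail, and that it is restored by a compatibility condition which holds, for instance, for equal potentials. For ring-shaped potentials with convex or power-like profile we prove that all single peak solutions are cylindrically symmetric and coincide up to rotations, which answers a question of Zeng and Zhou. Monotonicity of the profile on each side of the ring is shown to be insufficient for uniqueness.
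\end{abstract}

\noindent{\it Keywords:} Gross--Pitaevskii systems; local uniqueness; convex potentials; ring-shaped potentials.

\noindent{\it MSC(2020): 35J47, 35B25, 35A02}

\section{Introduction}
This paper deals with the system
\begin{equation}\label{GP}
\begin{cases}
-\eps^2\Delta u_1+V_1(x)u_1=a_1u_1^3+\beta u_2^2u_1&\text{in }\R^N,\\
-\eps^2\Delta u_2+V_2(x)u_2=a_2u_2^3+\beta u_1^2u_2&\text{in }\R^N,
\end{cases}
\end{equation}
where $1\le N\le3$, $a_1,a_2,\beta>0$ and $\eps>0$ is small. It describes standing waves of an attractive two-component Bose--Einstein condensate held by the traps $V_1,V_2$. Solutions are understood to satisfy $\int(|\nabla u_i|^2+V_iu_i^2)<\infty$, and are called positive if both components are positive.

Near a point where $V_1=V_2$, rescaling leads to
\begin{equation}\label{lim}
-\Delta u_1+u_1=a_1u_1^3+\beta u_2^2u_1,\qquad -\Delta u_2+u_2=a_2u_2^3+\beta u_1^2u_2 .
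\end{equation}
Let $w$ be the unique positive radial $H^1$ solution of $-\Delta w+w=w^3$ \cite{Kw}. If
\begin{equation}\label{range}
\beta\in(0,\min\{a_1,a_2\})\cup(\max\{a_1,a_2\},\infty),
\end{equation}
then \eqref{lim} has the positive solution
\[
W=(w_1,w_2),\qquad w_i=\sqrt{\gamma_i}\,w,\qquad
\gamma_1=\frac{\beta-a_2}{\beta^2-a_1a_2},\quad \gamma_2=\frac{\beta-a_1}{\beta^2-a_1a_2}.
\]
As conjectured by Sirakov \cite{Si}, \emph{every positive $H^1$ solution of \eqref{lim} is then a translate of $W$}. This was proved by Wei and Yao \cite{WY} for $\beta>\max\{a_1,a_2\}$ and for $N=1$, and in the recent preprint of Chen, Liu, Wei and Yang \cite{CLWY} in the remaining cases.

Concentrating solutions of \eqref{GP} were constructed in \cite{IT,LW,MPS}, among other papers. Their uniqueness was first studied for a single equation. Cao and Heinz \cite{CH} treated nondegenerate critical points of the potential. Degenerate ones were considered in \cite{CLL,Gr,GLW,LPPZ,LTZ}, under assumptions on the leading terms of the potential, and Grossi \cite{Gr} showed that uniqueness may fail at such points. For the system, Zeng and Zhou \cite[Theorem 1.1]{ZZ} proved uniqueness when $\beta>\max\{a_1,a_2\}$ and
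\begin{equation}\label{ZZ}
V_1(z)=V_2(z),\qquad \nabla V_i(z+x)=m_ip_i|x|^{p_i-2}x+O(|x|^{q_i}),
\end{equation}
with $m_i>0$, $p_i>1$ and $q_i>p_i-1$, among solutions whose rescalings converge in $H^1$ to the limit profile. Thus each well must be isotropic to leading order. For radial potentials with a power-like minimum on a sphere they showed that \emph{ground states} are unique up to rotations \cite[Theorem 1.3]{ZZ}, and they left the case of general single peak solutions open. Since then, Guo, Li, Luo and Peng \cite{GLLP} have obtained symmetry and uniqueness of normalized concentrating solutions of a single magnetic equation with the potential $(|x|^2-1)^2$. Hu, Li, Long and Wang \cite{HLLW} have proved uniqueness of normalized multi-peak solutions of the system at nondegenerate critical points, for a range of $\beta$ containing \eqref{range}.

Our aim is to replace all expansions by convexity. Throughout we assume:
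\begin{itemize}
\item[$(V)$] $V_i\in C(\R^N)$, $\inf V_i>0$, and $V_1=V_2=\mu$ on $K$. Here either $K=\{z\}$, or $N\ge2$, $K=\{|x|=A\}$ with $A>0$, and $V_1,V_2$ are radial.
\end{itemize}

\begin{defn}\label{def}
Positive solutions $(u_{1\eps},u_{2\eps})$ of \eqref{GP}, given along a sequence $\eps\to0$, are \emph{single peak solutions concentrating on $K$} if there are points $x_\eps$ with $\dist(x_\eps,K)\to0$ and
\[
\lim_{R\to\infty}\ \limsup_{\eps\to0}\ \sup_{|x-x_\eps|\ge R\eps}(u_{1\eps}+u_{2\eps})=0 .
\]
We say that \emph{uniqueness holds on $K$} if such solutions exist for all small $\eps$, and any two sequences of them, with the same values of $\eps$, coincide for small $\eps$ (up to a rotation, if $K$ is a sphere).
\end{defn}

No limit profile is prescribed. The solutions considered in \cite{ZZ} satisfy this definition, by \eqref{moser} below. Our main hypothesis is the following.
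\begin{itemize}
\item[$(C)$] In a neighbourhood of $K$ we have $V_i\ge\mu$, and $V_1+V_2>2\mu$ off $K$. Each $V_i$ is convex near $z$ if $K=\{z\}$, and is a convex function of $|x|$ near $|x|=A$ if $K$ is a sphere.
\end{itemize}
For $N=3$ a threshold $\beta_*\in(0,\min\{a_1,a_2\})$ appears. It depends only on $a_1,a_2$ and is defined in Lemma \ref{sigma}.

\begin{thm}\label{T1}
Let $K=\{z\}$ and assume \eqref{range}, $(V)$ and $(C)$. Then uniqueness holds on $K$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $N=1$ or $N=2$;
\item[\rm(ii)] $N=3$ and $\beta_*<\beta<\min\{a_1,a_2\}$;
\item[\rm(iii)] $N=3$ and there is a function $\omega$ with $\omega(0^+)=0$ such that, for all unit vectors $e$ and almost all $x$ near $z$,
\begin{equation}\label{L}
\min_{0\le\theta\le1}\big(\theta\,\partial_eV_1-(1-\theta)\,\partial_eV_2\big)^2\le\omega(|x-z|)\,\partial_e^2(V_1+V_2).
\end{equation}
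\end{itemize}
\end{thm}

The left side of \eqref{L} vanishes where $\partial_eV_1\,\partial_eV_2\ge0$. So \eqref{L} holds if $V_1-\mu$ and $V_2-\mu$ are proportional, whatever the convex well. It also holds if \emph{one} potential has a nondegenerate $C^2$ minimum, or equals $\mu+\sum_jm_j|x_j-z_j|^{p_j}$ with $m_j\ge0$ and $p_j>1$, the other being arbitrary subject to $(C)$. Taking $V_1=V_2=V$, we find that $-\eps^2\Delta u+Vu=u^3$ has at most one single peak solution at any strict minimum near which $V$ is convex. We have not found even this statement in the literature.

In dimension three some condition like \eqref{L} is needed.

\begin{thm}\label{T2}
Let $N=3$, and let $0<\beta<\beta_*$ or $\beta>\max\{a_1,a_2\}$. There are potentials satisfying $(V)$ and $(C)$ with $K=\{0\}$ such that, along a sequence $\eps\to0$, \eqref{GP} has two different single peak solutions concentrating on $K$.
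\end{thm}

Potentials satisfying \eqref{ZZ} need not be convex. We cover them, and their ring-shaped analogues, by a second hypothesis, in which $d_K=\dist(\cdot,K)$.
\begin{itemize}
\item[$(P)$] Each $V_i$ is Lipschitz near $K$, and $\nabla V_i=b_i\nabla(d_K^p)+o(d_K^{p-1})$ a.e.\ as $d_K\to0$, where $p\ge1$, $b_i\ge0$ and $b_1+b_2>0$.
\end{itemize}

\begin{thm}\label{T3}
Assume \eqref{range}, $(V)$ and $(P)$, with $K$ a point or a sphere. Then uniqueness holds on $K$.
\end{thm}

Since \eqref{ZZ} implies $(P)$ with $p=\min\{p_1,p_2\}$, this contains \cite[Theorem 1.1]{ZZ}. For spheres it answers the question of \cite{ZZ} mentioned above. More general rings are treated in our last result.

\begin{thm}\label{T4}
Let $N\in\{2,3\}$, let $K=\{|x|=A\}$ and assume \eqref{range}.
\begin{itemize}
\item[\rm(i)] Under $(V)$, single peak solutions concentrating on $K$ are, for small $\eps$, cylindrically symmetric about a line through the origin.
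\item[\rm(ii)] Under $(V)$ and $(C)$, uniqueness holds on $K$.
\item[\rm(iii)] There are potentials $V_1=V_2=U(|x|)$ satisfying $(V)$, with $U\in C^\infty$ and $(t-A)U'(t)>0$ for $t\ne A$, such that along a sequence $\eps\to0$ there are three single peak solutions concentrating on $K$, no two of which differ by a rotation.
\end{itemize}
\end{thm}

\begin{rem}
If $\beta$ lies strictly between $a_1$ and $a_2$, there are no single peak solutions concentrating on $K$ (Lemma \ref{corr}). We do not treat $\beta\in\{a_1,a_2\}$, and we do not decide whether \eqref{L} can be dropped at the single value $\beta=\beta_*$. The preprint \cite{CLWY} is used only to identify the limit profile when $\beta<\min\{a_1,a_2\}$ and $N\ge2$. It is not needed if the profile is prescribed, as in \cite{ZZ}.
\end{rem}

We use a Lyapunov--Schmidt reduction, which in this context goes back to Floer and Weinstein \cite{FW}, and we count solutions by degree as in \cite{CH}. Under $(C)$ the reduced energy has no usable expansion, and the peak need not lie within $O(\eps)$ of $K$. Instead we compare, direction by direction, the two terms of a formula for its Hessian. The main tool is a Poincar\'e inequality whose weight is the square of the solution itself.

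The rest of the paper is arranged as follows. Section 2 introduces the reduced energy and proves Theorem \ref{T3}. Section 3 contains the proofs of Theorems \ref{T1} and \ref{T2}, and Section 4 that of Theorem \ref{T4}. The reduction itself is carried out in the appendix.

\section{Reduced energy and uniqueness for power-like potentials}
We translate $z$ to $0$ and replace $(u,V_i,\eps)$ by $(u/\sqrt\mu,V_i/\mu,\eps/\sqrt\mu)$, so that $\mu=1$. We work in the variable $y=x/\eps$ and put $Q_i(y)=V_i(\eps y)-1$. Solutions of \eqref{GP} are then the critical points of
\[
J(u)=\tfrac12\|u\|^2-\int F(u),\qquad F(u)=\tfrac14(a_1u_1^4+2\beta u_1^2u_2^2+a_2u_2^4),
\]
on the Hilbert space $X$ with norm $\|u\|^2=\sum_i\int(|\nabla u_i|^2+(1+Q_i)u_i^2)$. The dual norm is $\|\cdot\|_*$. The letters $c,C$ denote positive constants independent of $\eps$, and $\Rm$ denotes any quantity of size $O(e^{-c/\eps})$.

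Fix $r_0>0$ such that the local hypotheses in use hold within distance $6r_0$ of $K$, with $r_0\le A/10$ if $K$ is a sphere. Given $\xi$ with $d_K(\eps\xi)<r_0$, we write
\[
r=|y-\xi|,\qquad W_\xi=W(\cdot-\xi),\qquad \chi=\chi_0(\eps r/r_0),
\]
where $0\le\chi_0\le1$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Fix a radial mollifier $0\le\varphi\in C_c^\infty(B_1)$, $\int\varphi=1$, and set
\[
\ell_\xi(u)=\int(y-\xi)\varphi(y-\xi)(u_1+u_2)\,dy\in\R^N .
\]
Then $\ell_0(W)=0$ and, since $w'<0$, $\ell_0(\partial_jW)=-b_0e_j$ with $b_0>0$.

Let $\A_t=-\Delta+1-tw^2$. It is known that for $t\le3$ this operator has a kernel only when $t=1$, with kernel $\R w$, and when $t=3$, with kernel spanned by the $\partial_jw$; see \cite[Lemma 2.2]{DW}. Diagonalizing $F''(W)$, we see that $L_0=-\Delta+1-F''(W)$ acts as $\A_3$ on functions with values parallel to $(\sqrt{\gamma_1},\sqrt{\gamma_2})$, and as $\A_\kappa$ on functions with values orthogonal to this vector, where
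\[
\kappa=3-2\beta(\gamma_1+\gamma_2)=1-\frac{2(\beta-a_1)(\beta-a_2)}{\beta^2-a_1a_2}.
\]
We have $\kappa<1$ for $\beta>\max\{a_1,a_2\}$, and $\kappa$ decreases strictly from $3$ to $1$ on $(0,\min\{a_1,a_2\})$. Hence $\ker L_0$ is spanned by the $\partial_jW$, and we can define
\[
\sigma=\int w\,\A_\kappa^{-1}w .
\]

\begin{lem}\label{sigma}
Let $N=3$. There is $\beta_*\in(0,\min\{a_1,a_2\})$ such that $\sigma<0$ for $\beta_*<\beta<\min\{a_1,a_2\}$, while $\sigma>0$ for $\beta<\beta_*$ and for $\beta>\max\{a_1,a_2\}$.
\end{lem}
\begin{proof}
For $\kappa<1$ the operator $\A_\kappa$ is positive. For $1<t\le3$, $\A_t$ is invertible on radial functions, and $\sigma(t)=\int w\A_t^{-1}w$ satisfies $\sigma'(t)=\int w^2(\A_t^{-1}w)^2>0$. Since $\A_tw=(1-t)w^3$, we have $\sigma(t)=\|w\|_2^4/((1-t)\|w\|_4^4)+O(1)\to-\infty$ as $t\downarrow1$. Since $\A_3(w+y\cdot\nabla w)=-2w$, we have $\sigma(3)=\frac14\|w\|_2^2>0$.
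\end{proof}

The next two lemmas use only $(V)$ and are proved in the appendix.

\begin{lem}\label{red}
Assume \eqref{range}. There are $\rho,\alpha>0$ and $\delta\in(0,r_0)$ such that the following holds for small $\eps$ and all $\xi\in\Omega_\eps=\{\xi:d_K(\eps\xi)\le\delta\}$.
\begin{itemize}
\item[\rm(i)] There is exactly one pair $(u_\xi,\lambda)\in X\times\R^N$ with
\[
\|u_\xi-W_\xi\|_4\le\rho,\qquad\ell_\xi(u_\xi)=0,\qquad J'(u_\xi)=\lambda\cdot\ell_\xi .
\]
It is smooth in $\xi$, and $\|u_\xi-W_\xi\|_{H^1}\to0$ as $\eps+d_K(\eps\xi)\to0$. If $v\in X\cap\ker\ell_\xi$ and $\|v-W_\xi\|_4\le\rho$, then $\|u_\xi-v\|\le C\|J'(v)\|_*$.
\item[\rm(ii)] With $L=J''(u_\xi)$, we have $\|\psi\|+|\lambda'|\le C\|L\psi-\lambda'\cdot\ell_\xi\|_*$ for all $\psi\in X\cap\ker\ell_\xi$ and $\lambda'\in\R^N$.
\item[\rm(iii)] $\int e^{2\alpha r}(|u_\xi|^2+|\nabla u_\xi|^2)\le C$, and $|u_\xi|+|\nabla u_\xi|\le Ce^{-\alpha r}$ for $r\le4r_0/\eps$.
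\item[\rm(iv)] The point $\xi$ is critical for $E(\xi):=J(u_\xi)$ if and only if $\lambda=0$. In that case $u_\xi$ is a positive solution.
\end{itemize}
\end{lem}

\begin{lem}\label{corr}
If $\beta$ lies strictly between $a_1$ and $a_2$, no single peak solutions concentrate on $K$. Under \eqref{range}, the single peak solutions concentrating on $K$ are, for small $\eps$, exactly the functions $u_{\xi_\eps}$ with $\nabla E(\xi_\eps)=0$ and $d_K(\eps\xi_\eps)\to0$. Different such points give different solutions.
\end{lem}

By the uniqueness in Lemma \ref{red}(i),
\begin{equation}\label{equiv}
u_{\mathsf T\xi}=u_\xi\circ\mathsf T^{-1},\quad E(\mathsf T\xi)=E(\xi)\qquad\text{if }\mathsf T\in O(N)\text{ preserves }V_1\text{ and }V_2 .
\end{equation}
From now on $V_1,V_2$ are Lipschitz near $K$, so $|\nabla Q_i|\le C\eps$ for $r\le4r_0/\eps$. We write $u=(u_1,u_2)$ for $u_\xi$. By Lemma \ref{red}(iii), the region $r\ge r_0/(2\eps)$ contributes only $\Rm$ to the integrals below.

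\begin{lem}\label{der}
Let $e$ be a unit vector and $g=\chi\partial_eu$. Then
\begin{equation}\label{E1}
\partial_eE(\xi)=\frac12\sum_i\int\chi\,\partial_eQ_i\,u_i^2+\Rm .
\end{equation}
If $\xi$ is critical, then $Lg=-(\chi\,\partial_eQ_i\,u_i)_{i=1,2}+\Rm$ in $X^*$, and
\begin{equation}\label{E2}
\partial_e^2E(\xi)=\frac12\sum_i\langle\partial_e^2Q_i,\chi^2u_i^2\rangle-\langle Lg,\psi\rangle+\Rm ,
\end{equation}
where $\psi\in\ker\ell_\xi$ solves $L\psi=Lg+\lambda'\cdot\ell_\xi$ and $\|\psi\|+|\lambda'|\le C\|Lg\|_*$. Here $\langle\partial_e^2Q_i,v\rangle$ means $-\int\partial_eQ_i\,\partial_ev$.
\end{lem}
\begin{proof}
Let $\zeta$ be the derivative of $\xi\mapsto u_\xi$ in the direction $e$. Differentiating $\ell_\xi(u_\xi)=0$ shows that $\psi:=\zeta+g\in\ker\ell_\xi$. Hence $\partial_eE=\langle J'(u),\zeta\rangle=-\langle J'(u),g\rangle$. Integration by parts gives \eqref{E1}, because the terms containing $\nabla\chi$ are $\Rm$.

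Let $\xi$ be critical. The formula for $Lg$ follows by differentiating the system in $y$. Differentiating $J'(u_\xi)=\lambda\cdot\ell_\xi$ in $\xi$ gives $L\zeta=\lambda'\cdot\ell_\xi$ with $\lambda'=\partial_e\lambda$, so $\langle L\zeta,\psi\rangle=0$. Therefore
\[
\partial_e^2E=\langle L\zeta,\zeta\rangle=-\langle Lg,\zeta\rangle=\langle Lg,g\rangle-\langle Lg,\psi\rangle ,
\]
which is \eqref{E2}. The bound on $\psi$ and $\lambda'$ is Lemma \ref{red}(ii).
\end{proof}

\begin{lem}\label{loc}
Let $\nu=\nabla d_K(\eps\xi)$.
\begin{itemize}
\item[\rm(i)] Assume $(C)$, or let $V_1=V_2$ be radial, smooth near $K$ and monotone as in Theorem \ref{T4}(iii). For each $\delta'\in(0,\delta]$ and small $\eps$, we have $\partial_\nu E(\xi)>0$ if $\delta'\le d_K(\eps\xi)\le\delta$.
\item[\rm(ii)] Assume $(P)$. After decreasing $\delta$, there is $D_0$ such that for small $\eps$ we have $\partial_\nu E(\xi)>0$ if $D_0\eps\le d_K(\eps\xi)\le\delta$.
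\end{itemize}
\end{lem}
\begin{proof}
(i) If $K=\{0\}$, convexity gives $x\cdot\nabla V_i(x)\ge V_i(x)-1$. Hence $|\eps\xi|\,\partial_\nu V_i(\eps y)\ge V_i(\eps\xi)-1-C\eps r$, and \eqref{E1} yields $\partial_\nu E\ge c(\delta')\eps-C(\delta')\eps^2$. If $K$ is a sphere, then on $\{\eps r\le\delta'/2\}$ we have $\partial_\nu Q_i\ge0$ and $\partial_\nu(Q_1+Q_2)\ge c(\delta')\eps$. The rest of the integral in \eqref{E1} is exponentially small, and $u_1,u_2\ge c$ on $B_1(\xi)$, so the conclusion follows.

(ii) Otherwise $\partial_\nu E(\xi)\le0$ along a sequence with $\eps\to0$, $D:=d_K(\eps\xi)/\eps\to\infty$ and $\eps D\to0$. By $(P)$, the functions $\eps^{-p}D^{1-p}(\chi\partial_\nu Q_i)(\xi+\eta)$ tend to $pb_i$ a.e.\ and are bounded by $C(1+|\eta|)^{p-1}$. Thus $\eps^{-p}D^{1-p}\partial_\nu E\to\frac p2\sum_ib_i\|w_i\|_2^2>0$, a contradiction.
\end{proof}

In all these cases the critical points of $E$ in $\Omega_\eps$ satisfy $d_K(\eps\xi)\to0$. Call $(\eps,\xi,e)$ a \emph{bad sequence} if $\eps\to0$, $\xi\in\Omega_\eps$ is critical, $e$ is a unit vector, equal to $\xi/|\xi|$ when $K$ is a sphere, and $\partial_e^2E(\xi)\le0$. We pass to subsequences without comment.

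\begin{lem}\label{crit}
Assume $(C)$ or $(P)$. If there is no bad sequence, then uniqueness holds on $K$.
\end{lem}
\begin{proof}
Let $\eps$ be small. If $K=\{0\}$, then $\nabla E$ has degree $1$ on the ball $\Omega_\eps$ by Lemma \ref{loc}, and each of its zeros is nondegenerate of index $1$. So there is exactly one zero. If $K$ is a sphere, then by \eqref{equiv} $E$ is a function of $|\xi|$ on an interval. Its derivative is negative at the left end and positive at the right end, and its second derivative is positive at every critical point. So there is exactly one critical radius. Now apply Lemma \ref{corr} and \eqref{equiv}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Consider a bad sequence. By Lemma \ref{loc}(ii), $d_K(\eps\xi)\le D_0\eps$. We may assume that $e\to e_0$, and that $\xi\to\xi_0$ if $K=\{0\}$, or $|\xi|-A/\eps\to t_0$ if $K$ is a sphere. Put $P(\eta)=|\eta+\xi_0|^p$ or $P(\eta)=|\eta\cdot e_0+t_0|^p$, respectively. Then $\eps^{-p}(\chi\partial_eQ_i)(\xi+\eta)\to b_i\partial_{e_0}P(\eta)$ a.e., with the bound $C(1+|\eta|)^{p-1}$. In particular $\|Lg\|_*\le C\eps^p$, and \eqref{E2} gives
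\[
\eps^{-p}\partial_e^2E(\xi)\to\frac12\sum_ib_i\langle\partial_{e_0}^2P,w_i^2\rangle .
\]
The limit is positive, because $\partial_{e_0}^2P$ is a nonzero nonnegative measure. This contradiction and Lemma \ref{crit} prove the theorem.\qed

\section{Uniqueness of single peak solutions for convex potentials}
We begin with two properties of the weights $u_i^2$. They hold for both kinds of $K$.

\begin{lem}\label{poin}
Consider a sequence of critical points with $\eps+d_K(\eps\xi)\to0$. On $\{r\le4r_0/\eps\}$ we have
\begin{equation}\label{harn}
u_i(y)\le Cu_i(y')\ \text{ if }|y-y'|\le4,\qquad u_i\ge ce^{-Cr}.
\end{equation}
Moreover, if $h$ is bounded and Lipschitz on $\R^N$, and $\bar h$ is its mean with respect to $u_i^2\,dy$, then
\begin{equation}\label{PI}
\int(h-\bar h)^2u_i^2\le C\int|\nabla h|^2u_i^2 .
\end{equation}
\end{lem}
\begin{proof}
The positive function $u_i$ lies in the kernel of $\mathcal H=-\Delta+1+Q_i-a_iu_i^2-\beta u_j^2$, $j\ne i$. So \eqref{harn} is Harnack's inequality. The function $v=(h-\bar h)u_i$ is $L^2$-orthogonal to $u_i$, and $\langle\mathcal Hv,v\rangle=\int|\nabla h|^2u_i^2$. It therefore suffices to prove that $\mathcal H$ is uniformly coercive on $u_i^\perp$. If not, there are $v\perp u_i$ with $\int(|\nabla v|^2+(1+Q_i)v^2)=1$ and $\langle\mathcal Hv,v\rangle\le o(1)$. A weak limit $v_0$ of $v(\cdot+\xi)$ satisfies $v_0\perp w$ and $\|v_0\|_{H^1}^2\le1\le\int w^2v_0^2$. This is impossible, since $\A_1\ge0$ has kernel $\R w$.
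\end{proof}

Until the end of the proof of Theorem \ref{T1}, let $K=\{0\}$, assume $(C)$, and fix a bad sequence. The Hessian $D^2Q_i$ is a nonnegative matrix of measures, of mass at most $C\eps$ on each unit ball in $\{r\le3r_0/\eps\}$. Put
\[
H=\sum_i\int\chi^2u_i^2\,d(\partial_e^2Q_i),\qquad m_i=\frac{\int\chi\,\partial_eQ_i\,u_i^2}{\int\chi u_i^2}.
\]
Since $V_1+V_2$ has a strict minimum at $0$, its second differences with step $\delta'e/2$ are bounded below near $0$. Thus $\partial_e^2(V_1+V_2)(B_{\delta'})\ge c(\delta')>0$, uniformly in $e$, for each small $\delta'>0$. Because $\eps\xi\to0$, \eqref{harn} gives $H\ge c(\delta')\eps^{2-N}e^{-C\delta'/\eps}$ for small $\eps$. As $\delta'$ is arbitrary,
\begin{equation}\label{RH}
\Rm=o(\eps^kH)\quad\text{for every }k .
\end{equation}

The next estimate is the key one. Its right side involves second derivatives in the direction $e$ only.

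\begin{lem}\label{key}
For $i=1,2$ and all $v\in H^1(\R^N)$,
\begin{equation}\label{K}
\int\chi\,|\partial_eQ_i-m_i|\,u_i|v|\le C\sqrt{\eps H}\,\|v\|_{H^1}.
\end{equation}
\end{lem}
\begin{proof}
Let $h=\partial_eQ_i$, which is locally of bounded variation, and let $\tilde h=h*\varphi$. A nonnegative symmetric matrix $M$ satisfies $|Me|^2\le(\operatorname{tr}M)(e\cdot Me)$. Hence, for $B=B_2(y)\subset\{r\le3r_0/\eps\}$, the Cauchy--Schwarz inequality gives
\[
|Dh|(B)^2\le\Delta Q_i(B)\,\partial_e^2Q_i(B)\le C\eps\,\partial_e^2Q_i(B).
\]
Since $N\le3$, the Sobolev--Poincar\'e inequality for $BV$ functions yields
\[
\|h-\tilde h\|_{L^{3/2}(B_1(y))}+\|\nabla\tilde h\|_{L^\infty(B_1(y))}\le C|Dh|(B)\le C\big(\eps\,\partial_e^2Q_i(B)\big)^{1/2}.
\]
Cover the support of $\chi$ by unit balls centred on a lattice. Using \eqref{harn}, the embedding $H^1(B_1)\subset L^3(B_1)$ and \eqref{RH}, we obtain by summation
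\[
\int\chi|h-\tilde h|u_i|v|\le C\sqrt{\eps H}\,\|v\|_{H^1},\qquad\int|\nabla(\chi\tilde h)|^2u_i^2\le C\eps H .
\]
Let $m'$ be the mean of $\chi\tilde h$ with respect to $u_i^2\,dy$. By \eqref{PI} and \eqref{RH}, $\|\chi(\tilde h-m')u_i\|_2\le C\sqrt{\eps H}$. Thus \eqref{K} holds with $m'$ in place of $m_i$. Taking $v=u_i$ there gives $|m_i-m'|\le C\sqrt{\eps H}$, and \eqref{K} follows.
\end{proof}

By Lemmas \ref{der} and \ref{key},
\[
0\ge\partial_e^2E\ge\big(\tfrac12-C\eps\big)H-C(m_1^2+m_2^2).
\]
So $H\le C(m_1^2+m_2^2)$. Also $\sum_im_i\int\chi u_i^2=\Rm$ by \eqref{E1}, and $\int\chi u_i^2\to\gamma_i\|w\|_2^2$. Therefore $m_1$ and $m_2$ have opposite signs and comparable sizes. With $s=|m_2|>0$ we have
\begin{equation}\label{bad}
H\le Cs^2,\qquad\gamma_1m_1+\gamma_2m_2=o(s),\qquad\int\chi|\partial_eQ_i-m_i|u_i|v|\le C\sqrt\eps\,s\|v\|_{H^1}.
\end{equation}
In other words, along a bad sequence the two traps pull the peak in opposite directions with almost constant forces. In the plane this is incompatible with their having a common minimum.

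\begin{lem}\label{plane}
If $N=2$, then \eqref{bad} cannot hold.
\end{lem}
\begin{proof}
Use orthogonal coordinates $y=(t,\tau)$ with $\partial_t=\partial_e$. Reversing the axes and exchanging the two components if necessary, we may assume that $\xi=(T,d)$ with $T,d\ge0$, and that $m_2=-s$. Note that $\eps(T+d)\to0$. By convexity,
\begin{equation}\label{star}
t\,\partial_tQ_i+\tau\,\partial_\tau Q_i\ge Q_i\ge0\quad\text{a.e.\ on the support of }\chi .
\end{equation}
Let $\vartheta\ge0$ be a translate of a fixed smooth function, supported in $(T+1,T+2)$, with $\int\vartheta=1$. Define
\[
f(\tau)=\int\vartheta\,\partial_tQ_2\,dt,\qquad q(\tau)=\int\vartheta\,\frac{T+1}{t}\,Q_2\,dt,\qquad n(\tau)=\int\vartheta''Q_2\,dt .
\]
Then $f$ is Lipschitz, $f(0)\ge0$, and $q$ is convex and nonnegative. By \eqref{star},
\begin{equation}\label{fq}
\tau q'(\tau)\ge-(T+1)f(\tau)\quad\text{a.e.}
\end{equation}
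The measures $n\,d\tau$, $f'd\tau$ and $q''$ are the projections on the $\tau$-axis of $\vartheta\,\partial_t^2Q_2$, $\vartheta\,\partial_t\partial_\tau Q_2$ and $\vartheta\frac{T+1}{t}\partial_\tau^2Q_2$. Since $D^2Q_2\ge0$, for every positive continuous $k$ on $[\tau_1,\tau_2]$ we have
\begin{equation}\label{CS}
|f(\tau_2)-f(\tau_1)|^2\le2\int_{\tau_1}^{\tau_2}\frac nk\,d\tau\int_{(\tau_1,\tau_2)}k\,dq'' .
\end{equation}
Fix $R>0$. By \eqref{CS} with $k=1$, the oscillation of $f$ on $[d-R,d+R]$ is at most $C_R\sqrt{\eps H}=o(s)$. By \eqref{bad}, its mean there is $-s+o(s)$. Hence
\begin{equation}\label{fs}
f=-s+o(s)\quad\text{uniformly on }[d-R,d+R].
\end{equation}
Since $f(0)\ge0$, it follows that $d\to\infty$.

\smallskip
\emph{Step 1. We show that}
\begin{equation}\label{small}
Q_2u_2^2=o(e^{-2d})\quad\text{\emph{uniformly on} }\{r\le d-2\}.
\end{equation}
Put
\[
\Lambda=\sum_i\int_{\tau>1}\chi\frac{Q_i}{\tau}u_i^2,\qquad M=\sum_i\int_{\tau\le1}\chi u_i^2 .
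\]
A convex function is bounded by its means over balls. With \eqref{harn} this gives
\begin{equation}\label{QL}
Q_2u_2^2\le Cd\Lambda\quad\text{on }\{r\le d-2\}.
\end{equation}
By \eqref{fq}, \eqref{fs} and \eqref{QL}, we have $R(T+1)s/(2d)\le q(d)\le Cd\Lambda$ for small $\eps$. By \eqref{bad} and \eqref{QL},
\[
\pi Rs+o(s)=\int_{B_1(\xi)}\big(Q_2(y)-Q_2(y+Re)\big)\,dy\le Cd\Lambda .
\]
In both inequalities $C$ is independent of $R$. Therefore
\begin{equation}\label{sL}
s(1+T/d)=o(d\Lambda).
\end{equation}
Now multiply \eqref{star} by $\chi u_i^2/\tau$, integrate over $\{\tau>1\}$ and sum over $i$. Since $\sum_i\int\chi\nabla Q_i\,u_i^2=\Rm$ by \eqref{E1}, we get
\[
\Lambda\le C\eps M+\sum_i\int\chi\,\Psi\,\partial_tQ_i\,u_i^2+\Rm,\qquad\Psi=\frac t\tau\mathbf 1_{\{\tau>1\}}-\frac Td .
\]
Considering separately $\tau\ge d/2$ and $\tau<d/2$ (where $r>d/2$), we see that $|\Psi|\le C(1+r^2)(T+d)/d^2$. By \eqref{bad} with $v=(1+r^2)u_i$, the last sum is at most $Cs(T+d)/d^2$. So \eqref{sL} and \eqref{RH} give
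\begin{equation}\label{LM}
d\Lambda\le C\eps dM=o(M).
\end{equation}
To bound $M$, note that $S=u_1+u_2$ satisfies $-\Delta S+(1-CS^2)S\le0$ for $r<2r_0/\eps$, because $Q_i\ge0$ there. The function $b=r^{-1/3}e^{-r}$ satisfies
\[
-\Delta b+b=\Big(\frac1{3r}-\frac1{9r^2}\Big)b\ge CS^2b\quad\text{for }R_0\le r\le2r_0/\eps,
\]
with a fixed large $R_0$, by Lemma \ref{red}(iii). The maximum principle gives $S\le Cb+\Rm$ on this annulus. The circle of radius $r$ about $\xi$ meets $\{\tau\le1\}$ in an arc of length at most $C\sqrt{r(r-d+1)_+}$. Hence $M\le Ce^{-2d}+\Rm\le Ce^{-2d}$, as $\eps d\to0$. Now \eqref{small} follows from \eqref{QL} and \eqref{LM}.

\smallskip
\emph{Step 2. We show that}
\begin{equation}\label{low}
(1+r)u_2^2\ge ce^{-2r}\quad\text{\emph{on} }\{r\le d+2\}.
\end{equation}
Let $\bar Q(r)$ be the maximum of $Q_2$ on $\overline{B_r(\xi)}$, so that $0\le\bar Q'\le C_1\eps$. Put $I(r)=\int_0^r\bar Q$, $\Phi=(1+C_1\eps)r+I(r)$ and $\underline b=r^{-1/2}e^{-\Phi}$. Then
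\[
\Delta\underline b\ge(\Phi'^2-\Phi'')\underline b\ge(1+Q_2)\underline b,\qquad\Delta u_2\le(1+Q_2)u_2 .
\]
Comparison on $\{1<r<r_0/\eps\}$ gives $u_2\ge c(\underline b-e^{-r_0/\eps})$. Since $\Phi\le Cr$ and $\eps d\to0$, this implies
\begin{equation}\label{low0}
(1+r)u_2^2\ge ce^{-2r-2I(r)}\quad\text{on }\{r\le d+2\}.
\end{equation}
Together with \eqref{small}, it yields $I'(r)\le d\,e^{2(r-d)}e^{2I(r)}$ for $r\le d-2$. Integrating up to $r_1=d-\log d$, we find $1-e^{-2I(r_1)}\le1/d$, and then $\bar Q(r_1)\le2/d$. Consequently
\[
I(d+2)\le I(r_1)+(2+\log d)\big(2/d+C_1\eps(2+\log d)\big)\to0,
\]
and \eqref{low} follows from \eqref{low0}.

\smallskip
\emph{Step 3. Conclusion.} Let $\tau_*$ be the largest zero of $f$ in $[0,d)$. It exists because $f(0)\ge0>f(d)$. By \eqref{fq}, $q'(\tau_*^+)\ge0$. Take $k(\tau)=d+1-\tau$. Taylor's formula and \eqref{small} give
\[
\int_{(\tau_*,d)}k\,dq''\le q(d+1)=o(e^{-2d}).
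\]
By \eqref{low}, $1/k\le Ce^{2d}u_2^2$ on $(T+1,T+2)\times[0,d]$. Hence $\int_{\tau_*}^dn/k\,d\tau\le Ce^{2d}H$. Now \eqref{CS} gives $f(d)^2=o(H)=o(s^2)$, contrary to \eqref{fs}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
By Lemma \ref{crit} it suffices to exclude \eqref{bad}. For $N=2$ this is Lemma \ref{plane}.

Suppose that \eqref{L} holds. This includes $N=1$, since then $V_1'V_2'\ge0$ near $0$. The function $\Theta(a,b)=\min_{0\le\theta\le1}|\theta a-(1-\theta)b|$ is Lipschitz, and equals $\min\{|a|,|b|\}$ if $ab<0$. By \eqref{bad} and \eqref{L},
\[
cs\le\Theta(m_1,m_2)\le C\int_{B_1(\xi)}\Theta(\partial_eQ_1,\partial_eQ_2)+o(s)\le o(\sqrt H)+o(s)=o(s),
\]
which is absurd.

Finally, in case (ii) we have $\sigma<0$. Assume that $m_i/s\to\hat m_i$. By \eqref{bad}, $Lg=-(m_i\chi u_i)_i+o(s)$ in $X^*$. With $\psi$ as in Lemma \ref{der}, a weak $H^1$ limit $\psi_0$ of $\psi(\cdot+\xi)/s$ solves $L_0\psi_0=-(\hat m_iw_i)_i+\lambda_0\cdot\ell_0$. Testing with $\partial_jW$ shows that $\lambda_0=0$. The vector $(\hat m_i\sqrt{\gamma_i})_i$ is orthogonal to $(\sqrt{\gamma_i})_i$, so $\psi_0=-(\hat m_i\sqrt{\gamma_i})_i\,\A_\kappa^{-1}w$ modulo $\ker L_0$. It follows that
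\[
s^{-2}\langle Lg,\psi\rangle\to\sigma\sum_i\gamma_i\hat m_i^2<0 .
\]
Then \eqref{E2} gives $\partial_e^2E>0$, which is impossible along a bad sequence.\qed

\subsection{Proof of Theorem \ref{T2}}
Here $\sigma>0$. We use a confinement in $x_3$ that weakens as $x_1$ grows, in order to push the peak into a region where the two traps pull against each other.

\emph{Step 1. The potentials.} Choose $\theta_1,\theta_2$ with $0<|\theta_i|\le1$ and $\gamma_1\theta_1+\gamma_2\theta_2=0$. For $n\ge1$ put
\[
c_0=\frac{\int y_3^2w^2}{\int w^2},\qquad t_n=4^{-n},\qquad\eps_n=t_n^2,\qquad k_n=\frac{c_0\eps_n^2}{(1+t_n)^2}.
\]
Let $G$ be the continuous function on $[0,\frac12]$ with $G(0)=0$ and slope $k_n$ on $(t_n/2,2t_n)$. It is convex and strictly increasing. Define
\[
V_i(x)=1+\chi_0(8|x|)\Big(\frac{x_3^2}{1+x_1}+G(|x_1+\theta_ix_2|)\Big).
\]
These potentials are bounded and Lipschitz, and satisfy $(V)$ and $(C)$ because $\theta_1\ne\theta_2$. They are even in $x_3$. By \eqref{equiv}, zeros of $(\partial_1E,\partial_2E)$ in the plane $\{\xi_3=0\}$ are critical points of $E$.

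\emph{Step 2. Expansion of $u_\xi$.} Let $\eps=\eps_n$, and let $\eps\xi=(x_1,x_2,0)$ lie in the square
\[
\Sigma=\{|x_1-t_n|\le t_n/8,\ |x_2|\le t_n/8\}.
\]
For $|\eta|\le1/(8\sqrt\eps)$, the argument of $G$ at the point $\eps(\xi+\eta)$ lies in $(t_n/2,2t_n)$. Since $Q_i$ is bounded, we obtain for all $\eta\in\R^3$
\[
Q_i(\xi+\eta)=\eps^2P_i(\eta)+O\big(\eps^3(1+|\eta|)^6\big),\qquad P_i=\frac{\eta_3^2}{1+x_1}+\frac{G(x_1)+k_n\theta_ix_2}{\eps^2}.
\]
The coefficients of $P_i$ are bounded. Let $Y$ be the even $H^1$ solution of $L_0Y=-(P_iw_i)_i$. It stays bounded in a fixed finite dimensional space of exponentially decaying functions, and $\ell_0(Y)=0$. For $v=(W+\eps^2Y)(\cdot-\xi)$ we have $\|J'(v)\|_*=O(\eps^3)$, so $\|u_\xi-v\|=O(\eps^3)$ by Lemma \ref{red}(i). The vector $(\theta_i\sqrt{\gamma_i})_i$ is orthogonal to $(\sqrt{\gamma_i})_i$. Hence the part common to $P_1$ and $P_2$ does not contribute to $\sum_i\theta_i\int w_iY_i$, and
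\[
\sum_i\theta_i\int u_i^2=2\eps^2\sum_i\theta_i\int w_iY_i+O(\eps^3)=-2\sigma k_nx_2\sum_i\gamma_i\theta_i^2+O(\eps^3).
\]

\emph{Step 3. Degree.} Formula \eqref{E1} now gives, on $\Sigma$,
\begin{align*}
\partial_1E&=\tfrac12\eps^3c_0\|W\|_2^2\big((1+t_n)^{-2}-(1+x_1)^{-2}+O(\eps)\big),\\
\partial_2E&=\eps k_n^2\Big(-\sigma x_2\sum_i\gamma_i\theta_i^2+O(\eps)\Big).
\end{align*}
Since $t_n=\sqrt\eps$ and $\sigma>0$, the field $(\partial_1E,\partial_2E)$ is homotopic on $\partial\Sigma$ to $(x_1-t_n,-x_2)$ through nonvanishing fields. So it has degree $-1$ on $\Sigma$. By Lemma \ref{loc} it has degree $1$ on the disc $\Omega_\eps\cap\{\xi_3=0\}$. Thus $E$ has a critical point with $\eps\xi\in\Sigma$ and another with $\eps\xi\notin\Sigma$. Lemmas \ref{loc} and \ref{corr} complete the proof.\qed

\section{Uniqueness of single peak solutions for ring-shaped potentials}
In this section $K=\{|x|=A\}$. The potentials are no longer convex in $x$, and the curvature of the spheres produces an error which is linear in $\nabla Q_i$. We control it by an $L^1$ version of \eqref{PI}. The passage from a spectral gap to such an inequality is in the spirit of Buser \cite{Bu}.

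\begin{lem}\label{ring}
Under $(C)$ there is no bad sequence.
\end{lem}
\begin{proof}
Suppose there is one. Write $Q_i(y)=q_i(|y|)$ and $\varpi=e\cdot y/|y|$. On the support of $\chi$ we have $\varpi\ge\frac12$, $|y|\ge c/\eps$, and
\[
\partial_eQ_i=q_i'\varpi,\qquad\partial_e^2Q_i=q_i''\varpi^2+q_i'\,\frac{1-\varpi^2}{|y|}.
\]
Put $k_i(t)=\int_{|y|=t}\chi^2u_i^2\,dS$ and $H_0=\sum_i\int k_i\,dq_i''$. For each small $\delta'$, the measure $q_1''+q_2''$ has mass at least $c(\delta')\eps$ on $\{|\eps t-A|<\delta'\}$, where $k_i\ge ce^{-C\delta'/\eps}$ by \eqref{harn}. So \eqref{RH} holds with $H_0$ in place of $H$.

Let $|\xi|\le t\le|\xi|+2r_0/\eps$. The function $h=\min\{(|y|-t)_+,1\}$ vanishes on $B_1(\xi)\cap\{|y|<|\xi|\}$, a set of $u_i^2\,dy$-measure at least $c$. Hence \eqref{PI} gives $\int h^2u_i^2\le C\int|\nabla h|^2u_i^2$. Using also \eqref{harn}, we get
\[
\int_t^\infty k_i\le C\int_{t<|y|<t+1}u_i^2\le Ck_i(t)+\Rm .
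\]
In the same way $\int_0^tk_i\le Ck_i(t)+\Rm$ for $t\le|\xi|$. Let $m_i$ be the right derivative of $q_i$ at $|\xi|$. Integrating these two inequalities against $dq_i''$ and using Fubini's theorem, we obtain
\[
\int\chi^2|q_i'-m_i|u_i^2\le CH_0 .
\]
By \eqref{E1}, $\sum_i\int\chi^2q_i'\varpi u_i^2=\Rm$. Therefore $|\sum_im_i\int\chi^2\varpi u_i^2|\le CH_0$. Both $q_i$ have a minimum at $A/\eps$, so $m_1m_2\ge0$, and hence $|m_i|\le CH_0$. We conclude that
\[
\sum_i\int\chi^2|q_i'|u_i^2\le CH_0 .
\]
Since $|q_i'|\le C\eps$, this gives $\|Lg\|_*^2\le C\eps H_0$. Now \eqref{E2} yields $\partial_e^2E\ge(\frac18-C\eps)H_0>0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
Part (i) follows from Lemma \ref{corr} and \eqref{equiv}, applied to the maps $\mathsf T$ that fix $\xi$. Part (ii) follows from Lemmas \ref{ring} and \ref{crit}.

For (iii) we use an idea of Ibragimov \cite{Ib}: convolution with a kernel that is not log-concave can destroy unimodality. Let $k(t)=\int_{\R^{N-1}}w^2(y',t)\,dy'$. Since $w\asymp|y|^{-(N-1)/2}e^{-|y|}$ at infinity \cite{GNN},
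\[
\log k(t)+2t=-\tfrac{N-1}2\log t+O(1)\quad\text{as }t\to\infty .
\]
A concave function tending to $-\infty$ does so at least linearly, so $\log k$ is not concave. Hence, for some $h>0$, the ratio $k(h-s)/k(-h-s)$ fails to be nondecreasing in $s$. So there are $s_1<s_2$ and $\theta>0$ such that $k(h-s)-\theta k(-h-s)$ is positive at $s_1$ and negative at $s_2$.

Approximating the measure $\delta_h-\theta\delta_{-h}$ by a Schwartz function $q'$, we find a smooth bounded $q$ with $q=0$ on $[-h/2,h/2]$ and $tq'(t)>0$ for $|t|>h/2$, such that
\[
\Gamma(s)=\int q'(t)k(t-s)\,dt\quad\text{satisfies}\quad\Gamma(s_1)>0>\Gamma(s_2).
\]
Put $\eps_n=2^{-2^n}$ and
\[
U(t)=1+\sum_{m\ge1}\eps_m^m\,q\Big(\frac{t-A}{\eps_m}\Big).
\]
The series converges in every $C^j$, and $(t-A)U'(t)>0$ for $t\ne A$.

Take $\eps=\eps_n$ and $\xi=(A/\eps+s)e$, with $s$ fixed and $|e|=1$. In \eqref{E1}, the terms with $m>n$ contribute $O(\eps_{n+1}^n)=o(\eps^n)$. The terms with $m<n$ vanish for $r\le c\,\eps^{-1/2}$, so they contribute $O(e^{-c/\sqrt\eps})=o(\eps^n)$. Therefore
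\[
\eps^{-n}\partial_eE(\xi)\to\tfrac12(\gamma_1+\gamma_2)\Gamma(s).
\]
Together with Lemma \ref{loc}, this shows that the radial derivative of $E$ has the signs $-,+,-,+$ at the radii $(A-\delta)/\eps$, $A/\eps+s_1$, $A/\eps+s_2$, $(A+\delta)/\eps$. So there are three critical radii. By Lemmas \ref{loc} and \ref{corr} and \eqref{equiv}, they give three single peak solutions, no two of which differ by a rotation.\qed

\appendix
\section{Appendix}
The arguments here are of a standard type. We include them because the potentials are only continuous and may grow arbitrarily fast.

\medskip\noindent\textbf{Proof of Lemma \ref{red}.}
We claim that the estimate in (ii) holds for every operator $L=-\Delta+1+Q-B$, where $Q=\operatorname{diag}(Q_1,Q_2)$ and $B(y)$ is a symmetric matrix, provided that $\eps$, $d_K(\eps\xi)$ and $\|B-F''(W_\xi)\|_2$ are small. If not, there is a sequence along which these three quantities and $\|L\psi-\lambda'\cdot\ell_\xi\|_*$ tend to $0$, while $\|\psi\|+|\lambda'|=1$. After translation by $\xi$, the weak limit satisfies $L_0\psi_0=\lambda_0\cdot\ell_0$ and $\ell_0(\psi_0)=0$. Testing with $\partial_jW$ gives $\lambda_0=0$, and then $\psi_0=0$. Hence $\|\psi\|^2=\int B\psi\cdot\psi+o(1)\to0$, a contradiction. The map $(\psi,\lambda')\mapsto L\psi-\lambda'\cdot\ell_\xi$ from $\ker\ell_\xi\times\R^N$ to $X^*$ is Fredholm of index zero, so it is invertible.

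We have $\chi W_\xi\in X\cap\ker\ell_\xi$, and $\|J'(\chi W_\xi)\|_*\to0$ as $\eps+d_K(\eps\xi)\to0$. The contraction principle therefore gives $u_\xi$ close to $\chi W_\xi$ in $X$. For small $\rho$ the claim applies to $B=\int_0^1F''(v+t(u_\xi-v))\,dt$. This gives uniqueness and the bound on $u_\xi-v$. Smoothness follows from the implicit function theorem. Thus (i) and (ii) hold.

Test the equation of $u=u_\xi$ with $\phi^2u$, where $\phi=e^{\alpha\min\{r,n\}}$ and $\alpha<1$. Using $|u|^2\le2|W_\xi|^2+2|u-W_\xi|^2$, we get
\[
\|\phi u\|^2\le C(\alpha^2+\rho^2)\|\phi u\|^2+C .
\]
For small $\alpha$ and $\rho$, letting $n\to\infty$ gives the integral bound in (iii). Local elliptic estimates give the pointwise one.

As in the proof of Lemma \ref{der}, $\partial_jE=-\lambda\cdot\ell_\xi(\partial_ju)$. The matrix $(\ell_\xi(\partial_ju))_j$ equals $-b_0\mathrm{Id}+O(\rho)$, so $\nabla E=0$ if and only if $\lambda=0$. On $\{u_i<0\}$ we have $w_i(\cdot-\xi)\le|u-W_\xi|$, so the $L^4$ norm of $u$ on this set is $O(\rho)$. If $\lambda=0$, testing with $u_i^-$ gives $\|u_i^-\|_{H^1}^2\le C\rho^2\|u_i^-\|_{H^1}^2$. So $u_i\ge0$, and $u_i>0$ by the strong maximum principle.\qed

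\medskip\noindent\textbf{Proof of Lemma \ref{corr}.}
For a positive solution, $S=u_1+u_2$ satisfies $-\Delta S+cS\le CS^3$ in the variable $y$. If $S$ is bounded in $H^1$, then $S^2$ is bounded in $L^3$, and the local estimate for subsolutions gives
\begin{equation}\label{moser}
S(y)\le C\|S\|_{L^2(B_1(y))}\quad\text{for all }y\in\R^N .
\end{equation}
So positive solutions that converge in $H^1$, after rescaling about points approaching $K$, satisfy Definition \ref{def}. This applies to the functions $u_{\xi_\eps}$.

Conversely, take single peak solutions and let $v_i(y)=u_{i\eps}(x_\eps+\eps y)$, $S=v_1+v_2$. Testing the inequality for $S$ with $S$ gives $\sup S\ge c$. By Definition \ref{def}, there is a fixed $R$ such that $-\Delta v_i+cv_i\le0$ outside $B_R$ for small $\eps$. Hence
\begin{equation}\label{dec}
v_i(y)\le Ce^{-c|y|}\max_{\overline{B_R}}v_i .
\end{equation}
If $\max S\to\infty$, rescaling at a maximum point produces a positive solution of $-\Delta S_0\ge cS_0^3$ in $\R^N$. No such function exists for $N\le3$ \cite[Theorem 8.4]{QS}. So, along a subsequence, $v$ converges in $C^1_{\rm loc}$ and in $L^4$ to a nonzero nonnegative $H^1$ solution $(U_1,U_2)$ of \eqref{lim}.

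If $U_2=0$, then $\sqrt{a_1}\,U_1$ is a translate of $w$. By \eqref{dec}, $v_2/\max_{\overline{B_R}}v_2$ then converges to a positive decaying solution of $-\Delta\phi+\phi=\beta U_1^2\phi$. Testing with $U_1$ gives $\beta=a_1$, which is excluded. In the same way $U_1\ne0$. So both components are positive, and \eqref{lim} gives
\[
\int U_1U_2\big((a_1-\beta)U_1^2+(\beta-a_2)U_2^2\big)=0 .
\]
This is impossible for $\beta$ strictly between $a_1$ and $a_2$. Under \eqref{range}, the classification quoted in the introduction gives $(U_1,U_2)=W_{y_0}$ for some $y_0$.

Let $u=v(\cdot-x_\eps/\eps)$ and $\xi^0=x_\eps/\eps+y_0$. The map $\eta\mapsto\ell_{\xi^0+\eta}(u)$ converges in $C^1$ to $\eta\mapsto\ell_\eta(W)$, which vanishes at $0$ with derivative $-b_0\mathrm{Id}$. So it has exactly one zero $\eta_\eps$ in a fixed small ball, and $\eta_\eps\to0$. By Lemma \ref{red}, $u=u_{\xi_\eps}$ with $\xi_\eps=\xi^0+\eta_\eps$, and $\xi_\eps$ is critical. Since every subsequence has a further subsequence with this property, it holds for all small $\eps$. Finally, if $u_\xi=u_{\xi'}$ along two such sequences, then $\|W_\xi-W_{\xi'}\|_{H^1}\to0$. So $\xi-\xi'\to0$, and $\xi=\xi'$ by the uniqueness of $\eta_\eps$.\qed

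\end{document}
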